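\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \Large The Critical Dimensions and the Spectrum\\[2mm]
of the Zero Length Nambu-Goto String}

\vspace{8mm}
{\bf Abstract}
\end{center}

{\small
We determine the physical states of a zero length Nambu-Goto string in which $N$ modes are retained, for every $N\ge1$ and every dimension $D\ge3$ of Minkowski space. The BRST cohomology at nonzero momentum is nontrivial if and only if $D=2N+4-2s$ with $s=0,1,\dots,N$. It then describes a single massless particle species of spin $s$, whose polarizations form the rectangular Young diagram with $D/2-1$ rows. For the one-mode system, which Pav\v si\v c proposed to be consistent only in eight dimensions, we also find the general solution of the Dirac conditions for every operator ordering. With the symmetric ordering there is no state of nonzero momentum. In the BRST quantization the one-mode system is a photon in four dimensions and a scalar in six. A spinless particle in eight dimensions occurs precisely for two modes, and we give its wave function.
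}

\section{Introduction}

A free point particle can be quantized in any number of dimensions, whereas the bosonic string selects twenty six. Between the two lie the models that keep finitely many degrees of freedom of a string, such as the particles with extrinsic curvature\,\cite{Lindstrom,McKeon,PavsicRigid}. Pav\v si\v c\,\cite{Pavsic} studied the zero length limit of such a model. He found six first class constraints, and a wave function, built from $\delta$-functions, that formally satisfies them if $D=8$. Assuming that it is the most general solution, he concluded that the limit is a spinless particle which can live in eight dimensions, but not in four.

In this paper we solve that system without an ansatz, and then solve its extension to an arbitrary number $N$ of string modes. We find that the dimension, the number of modes and the spin $s$ are tied together by
\be
 D=2N+4-2s ,\qquad s=0,1,\dots,N, \label{main}
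\ee
and that there are no particle states in any other dimension $D\ge3$. The system of Ref.\,\cite{Pavsic} has $N=1$, and it has no such states in $D=8$. The spinless particle in eight dimensions is the case $N=2$, $s=0$.

The constraint algebra that we will meet is the symmetry algebra of the $sp(2N)$ quantum mechanics of Ref.\,\cite{Hallowell}. Gauging its subalgebras is a standard way to describe higher spin fields in arbitrary dimension\,\cite{Barnich,Bastianelli}. Here the whole algebra is gauged. The particles that result are the bosonic singletons\,\cite{Siegel}, which are usually obtained from anticommuting variables, with no relation between $s$ and $D$\,\cite{Howe,Bekaert}. Many covariant models with internal variables were constructed and quantized by Marnelius and M\aa rtensson\,\cite{Marnelius}. We have not made a detailed comparison with them, and our four dimensional cases may overlap with theirs. The representations of $sp(2N)$ that carry our cohomology, and the degrees in which they do so, are known in the theory of automorphic forms\,\cite{Anderson,VZ}. Our contribution is to reduce the zero length string to that problem, and so to obtain its critical dimensions, its spectrum and its wave functions.

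In Sec.\,2 we derive the zero length constraints for $N$ modes. In Sec.\,3 we find the general solution of the Dirac conditions for one mode. In Sec.\,4 we perform the BRST quantization and prove Eq.\,(\ref{main}). In Sec.\,5 we give explicit wave functions, explain the origin of the number eight, and treat the variant of the one-mode system in which $q^2=0$ is not imposed. In Conclusion we discuss the scope of the results.

\section{The zero length constraints from a string}

We work in Minkowski space of dimension $D\ge3$ and signature $(-+\dots+)$, and we write $n=D-2$. In the conformal gauge and in units $2\alpha'=1$, an open string satisfies
\be
 \dot X^\mu\pm X'^\mu=W^\mu(\tau\pm\sigma),\qquad
 W^\mu(\xi)=\sum_{m\in\mathbb Z}\alpha_m^\mu\,{\rm e}^{-im\xi},\qquad \alpha_0^\mu=p^\mu ,
\ee
together with the Virasoro constraint $W(\xi)^2=0$. Therefore
\be
 X'^2=-\dot X^2=-\tfrac12\,W(\tau+\sigma)\cdot W(\tau-\sigma).
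\ee
The length $\int_0^\pi\dd\sigma\,|X'^2|^{1/2}$ vanishes for all $\tau$ if and only if $W(\xi)\cdot W(\xi')=0$ for all $\xi,\xi'$, that is,
\be
 \alpha_m\cdot\alpha_{m'}=0\qquad\mbox{for all } m,m'. \label{alpha}
\ee
These equations include the Virasoro constraint.

Let us retain the modes with $|m|\le N$, and introduce canonical pairs by $\alpha_{\pm m}=\sqrt{m/2}\,(\pi_m\mp iq_m)$, $m>0$. Eq.\,(\ref{alpha}) becomes
\be
 p^2=p\cdot q_i=p\cdot\pi_i=q_i\cdot q_j=q_i\cdot\pi_j=\pi_i\cdot\pi_j=0,
 \qquad i,j=1,\dots,N. \label{gram}
\ee
These functions, $\phi_a$, close under Poisson brackets. By the zero length string with $N$ modes we mean the gauge system
\be
 I=\int\dd\tau\,\Big(p\cdot\dot x+\sum_i\pi_i\cdot\dot q_i-e^a\phi_a\Big). \label{action}
\ee
Mutually orthogonal null vectors are parallel, so the classical spin vanishes.

For $N=1$, Eq.\,(\ref{gram}) is the constraint surface that was reached in Ref.\,\cite{Pavsic} by an expansion in powers of $\sigma$. There $q^2=0$ was required only as an expectation value, and the other five constraints were imposed on states. The sixth condition of that paper only says that the wave function does not depend on the einbein, which we therefore omit.

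Upon quantization $\pi_i\to-i\p_i$, where $\p_i=\p/\p q_i$. Up to constant factors, the symmetrically ordered constraints are
\be
\begin{gathered}
 p^2,\qquad A_i=p\cdot q_i,\qquad B_i=p\cdot\p_i,\\
 K_{ij}=q_i\cdot q_j,\qquad E_{ij}=q_i\cdot\p_j+\tfrac D2\,\delta_{ij},\qquad
 \Delta_{ij}=\p_i\cdot\p_j .
\end{gathered} \label{ops}
\ee
The operators in the second line span $sp(2N)$. Those in the first line span a Heisenberg ideal, $[B_i,A_j]=\delta_{ij}p^2$, in which $(A_i,B_i)$ is a vector of $sp(2N)$. Every generator is a sum of commutators. Consequently no ordering constant can be added to any of them without changing the algebra.

\section{The general solution for one mode}

We first solve the constraints in the first line of Eq.\,(\ref{ops}), for any $N$. Let $p\neq0$ be null, and choose a null vector $\bar p$ with $p\cdot\bar p=1$. We decompose
\be
 q_i=u_i\,\bar p+v_i\,p+y_i ,
\ee
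where $y_i$ lies in the Euclidean space $\mathbb R^n$ orthogonal to $p$ and $\bar p$. Then $A_i=u_i$ and $B_i=\p/\p v_i$. The distributions annihilated by these operators are
\be
 \psi=f(y_1,\dots,y_N)\prod_i\delta(p\cdot q_i). \label{trans}
\ee
Using $u\,\delta(u)=0$ and $u\,\delta'(u)=-\delta(u)$, we find that the other constraints act on $f$ as
\be
 K_{ij}=y_i\cdot y_j,\qquad
 E_{ij}=y_i\cdot\frac{\p}{\p y_j}+\frac n2\,\delta_{ij},\qquad
 \Delta_{ij}=\frac{\p}{\p y_i}\cdot\frac{\p}{\p y_j}. \label{red}
\ee
The little group of $p$ is $O(n)\ltimes\mathbb R^n$. At $u_i=0$ its translations change only the $v_i$. It therefore acts on $f$ through $O(n)$.

Let us now take $N=1$, and allow an arbitrary ordering constant $w\in\mathbb C$:
\be
 p^2\psi=(p\cdot q)\psi=(p\cdot\p)\psi=\p^2\psi=0,\qquad (q\cdot\p+w)\psi=0. \label{dirac}
\ee
The conditions of Ref.\,\cite{Pavsic} have $w=D/2$. We will show the following.

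\medskip
{\it At a momentum $p\ne0$, the system (\ref{dirac}) has nonzero distributional solutions only if $p^2=0$ and $l=1-w$ is a nonnegative integer. The solutions are then exactly $\delta(p\cdot q)f(y)$, where $f$ is a harmonic polynomial, homogeneous of degree $l$. For $w=D/2$, every tempered solution $\psi(x,q)$ is supported at $p=0$ in momentum space.}
\medskip

(i) The first three equations give $p^2=0$ and Eq.\,(\ref{trans}). The last two become
\be
 \Delta f=0,\qquad y\cdot\frac{\p f}{\p y}=(1-w)f. \label{harm}
\ee
A harmonic distribution on $\mathbb R^n$ is a real analytic function. By the second equation, its Taylor series at the origin contains only terms of degree $1-w$. This proves the first two assertions. For $w=D/2$ the degree is $-n/2<0$, so $f=0$.

(ii) Let $w=D/2$, and let $\tilde\psi(p,q)$ be the Fourier transform in $x$ of a tempered solution. It vanishes off the light cone. Near a nonzero point of the cone $p^2$ can be used as a coordinate, so $\tilde\psi=\delta(p^2)\chi$, with $\chi$ a distribution in $q$ and in the point of the cone. We choose $\bar p$ and an orthonormal transverse frame that depend smoothly on that point. Since Eqs.\,(\ref{dirac}) contain no derivatives with respect to $p$, we again have $\chi=\delta(u)f(p,y)$. Integrating $f$ against any test function of $p$ gives a solution of Eq.\,(\ref{harm}), which is zero by (i). Hence $\tilde\psi$ vanishes for $p\ne0$.

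\medskip
The wave function proposed in Ref.\,\cite{Pavsic} is an integral over $p$ and $\pi$ containing the product
\be
 \delta(p^2)\,\delta(p\cdot q)\,\delta(p\cdot\pi)\;\delta(q^2)\,\delta(q\cdot\pi)\,\delta(\pi^2). \label{kernel}
\ee
On its support the three vectors are parallel, and the gradients of the six arguments are linearly dependent. The usual definition of such a product then fails. By (ii), no other definition can make it a tempered solution with nonzero momentum.

In eight dimensions it does not help to allow a singularity on the line $q\parallel p$. An expansion in spherical harmonics shows that a nonzero homogeneous harmonic function on $\mathbb R^6\setminus\{0\}$ has degree $l$ or $-4-l$, with $l=0,1,2,\dots$, whereas the required degree is $-3$.

\section{Quantization}

The Dirac conditions give only the states of ghost number zero. To find the others, let $T_a$ be the operators (\ref{ops}), with $[T_a,T_b]=f_{ab}{}^dT_d$. We introduce an anticommuting ghost $c^a$ for each of them, set $b_a=\p/\p c^a$, and define
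\be
 Q=c^aT_a-\tfrac12f_{ab}{}^d\,c^ac^bb_d,\qquad
 \cL_a=\{Q,b_a\}=T_a-f_{ab}{}^d\,c^bb_d . \label{Q}
\ee
We have $Q^2=0$ in every dimension. A state of momentum $p$ is a polynomial in the ghosts whose coefficients are tempered distributions in $q_1,\dots,q_N$. Its ghost number is its degree in the ghosts.

Let $c^0$ be the ghost of $p^2$. Since $\{Q,b_0\}=p^2$, there is no cohomology unless $p^2=0$. For null $p$ we impose $b_0\Psi=0$, as is usual in string theory\,\cite{FGZ}, and denote the cohomology at ghost number $j$ by $\cH^j$.\footnote{The cohomology $\cH_{\rm abs}$ without this condition fits into the exact sequence $\cH^{j-2}\to\cH^j\to\cH^j_{\rm abs}\to\cH^{j-1}$. It is therefore nonzero in the same dimensions, and it agrees with $\cH$ at the lowest ghost number.}

For a Young diagram $\lambda$, let $[\lambda]$ be the irreducible representation of $O(n)$ on traceless tensors of that symmetry. The diagram with $k$ rows of length $s$ is written $s^k$. We will now prove our main result.

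\medskip
{\it Let $N\ge1$, $D\ge3$, and let $p\ne0$ be null. The cohomology is nonzero if and only if $D=2N+4-2s$ for some $s\in\{0,1,\dots,N\}$. In that case put
\be
 k=\frac D2-1=N+1-s,\qquad R=\frac{k\,(2N+1-k)}2 . \label{kR}
\ee
Then, as representations of the little group,
\be
 \cH^j=0\quad\mbox{for } j<R,\qquad \cH^R=[s^k], \label{result}
\ee
and every $\cH^j$ with $j>R$ is a finite, possibly zero, multiple of $[s^k]$.}
\medskip

(i) {\it Elimination of the longitudinal variables.} On the states with $b_0\Psi=0$, $Q$ is the differential of Lie algebra cohomology for $sp(2N)\ltimes\mathfrak a$. Here $\mathfrak a$ is the abelian ideal spanned by $A_i=u_i$ and $B_i=\p/\p v_i$.

Multiplication by a coordinate and differentiation with respect to a coordinate are both surjective on tempered distributions. The kernel of either is a copy of the tempered distributions in the other coordinates. Thus each of the $2N$ generators of $\mathfrak a$ is surjective on the common kernel of the preceding ones. Taking them in turn, we see that the cohomology of $\mathfrak a$ vanishes in positive degree. In degree zero it consists of the distributions (\ref{trans}).

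If an ideal has cohomology only in degree zero, the cohomology of the whole algebra equals that of the quotient algebra with coefficients in the invariants of the ideal\,\cite{HS}. Hence $\cH^j$ is the cohomology of $sp(2N)$, acting by Eq.\,(\ref{red}) on tempered distributions $f(y)$. From now on $Q$ denotes the differential of this smaller complex.

\medskip
(ii) {\it Reduction to a finite dimensional complex.} Let $a_i=(y_i+\p/\p y_i)/\sqrt2$. A basis of the complexified algebra is
\be
 P^+_{ij}=a_i^\dagger\cdot a_j^\dagger,\qquad
 J_{ij}=a_i^\dagger\cdot a_j+\frac n2\,\delta_{ij},\qquad
 P^-_{ij}=a_i\cdot a_j ,
\ee
with $i\le j$ for $P^\pm_{ij}$. We denote the three subspaces by $\fp_+$, $\fk=gl(N)$ and $\fp_-$. The oscillator Hamiltonian $H=\sum_iJ_{ii}$ is one of the constraints, and $[H,P^\pm_{ij}]=\pm2P^\pm_{ij}$. Eq.\,(\ref{Q}) gives
\be
 \cL_H=\{Q,b_H\}=H-2\nu_++2\nu_- , \label{LH}
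\ee
where $\nu_\pm$ counts the ghosts $c_\pm^{ij}$ of $P^\pm_{ij}$.

Tempered distributions are the Hermite series with polynomially bounded coefficients\,\cite{RS}. In the Hermite basis $\cL_H$ is diagonal, with eigenvalues in $\frac12\mathbb Z$. The complex is thus the direct sum of the kernel and the image of $\cL_H$, and $\cL_H$ is invertible on the image. Both summands are preserved by $Q$ and $b_H$. A closed state in the image is exact, because $\Psi=Q\,b_H\cL_H^{-1}\Psi$.

The cohomology is therefore that of $\ker\cL_H$. This space is finite dimensional, and its coefficients lie in the Fock space $\mathcal F$ of finite Hermite series. The same argument applies to $\mathcal F$ and its submodules, so we may replace the distributions by $\mathcal F$.

\medskip
(iii) {\it Decomposition of the Fock space.} We use the theorem of Kashiwara and Vergne\,\cite{KV}. Under $O(n)\times sp(2N)$,
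\be
 \mathcal F=\bigoplus_\lambda\,[\lambda]\otimes L(\lambda). \label{KV}
\ee
The sum runs over the Young diagrams with at most $N$ rows whose first two columns together have at most $n$ boxes. Each $L(\lambda)$ is irreducible and unitary. Its lowest $H$-eigenspace $L_0$ is annihilated by $\fp_-$, and is the irreducible $\fk$-module with highest weight
\be
 \mu_i=\lambda_i+\frac n2,\qquad i=1,\dots,N. \label{mu}
\ee
The multiplicity of $[\lambda]$ in $\cH^j$ is thus the dimension of $H^j(sp(2N);L(\lambda))$.

\medskip
(iv) {\it Necessity of Eq.\,(\ref{main}).} By Wigner's lemma\,\cite{BW}, that cohomology vanishes unless all Casimir operators have the same values on $L(\lambda)$ as on the trivial representation. Let us take the roots of $J_{ij}$, $i<j$, and of $P^-_{ij}$ as positive. Their half sum is $(-1,-2,\dots,-N)$, and $\mu$ is the highest weight of $L(\lambda)$. The Weyl group consists of the signed permutations. By Harish-Chandra's theorem, the condition on the Casimir operators is therefore
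\be
 \big(|\mu_1-1|,\,|\mu_2-2|,\dots,|\mu_N-N|\big)\ \mbox{ is a permutation of }\ (1,2,\dots,N). \label{perm}
\ee
The numbers $m_i=\mu_i-i=\lambda_i+n/2-i$ decrease strictly with $i$, and they must be nonzero integers. In particular $n=2k$ is even, with $k\ge1$.

If $k>N$, all $m_i$ are positive. Then $m_i=N+1-i$, which means $\lambda_i=N+1-k$. Since $\lambda_i\ge0$, we have $k=N+1$, and $\lambda$ is empty.

If $k\le N$, then $m_k=\lambda_k$ is nonzero, so $m_1>\dots>m_k>0$. For $k<N$ we also have $\lambda_{k+1}=0$. Indeed, $\lambda_{k+1}=1$ would give $m_{k+1}=0$, and $\lambda_{k+1}\ge2$ would put at least $2k+2>n$ boxes in the first two columns. Hence $m_{k+1},\dots,m_N$ are $-1,\dots,-(N-k)$. The first $k$ numbers must then be $N,N-1,\dots,N-k+1$, so that $\lambda_1=\dots=\lambda_k=N+1-k$.

In both cases $\lambda=s^k$ with $s=N+1-k\in\{0,\dots,N\}$. This proves that Eq.\,(\ref{main}) is necessary, and that only $[s^k]$ can occur. That diagram is present in Eq.\,(\ref{KV}). Let $L=L(s^k)$. On its lowest level,
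\be
 H=ks+kN=2R. \label{level}
\ee

\medskip
(v) {\it Comparison of $L$ with the ghost states.} Kostant's theorem\,\cite{Kostant}, applied to the abelian algebra $\fp_-$, gives the decomposition of the exterior algebra $\Lambda\fp_+$ under $\fk$. It is the sum of the irreducible modules whose highest weights satisfy Eq.\,(\ref{perm}), each taken once. Since $H=2j$ on $\Lambda^j\fp_+$, Eq.\,(\ref{level}) implies
\be
 \dim{\rm Hom}_\fk(\Lambda^R\fp_+,L_0)=1. \label{one}
\ee
We also need
\be
 {\rm Hom}_\fk(\Lambda^{R+1}\fp_+,L)=0. \label{zero}
\ee
This follows from unitarity, by an argument of Parthasarathy's type\,\cite{Partha}. The quadratic Casimir operator is
\be
 C=\sum_{i,j}J_{ij}J_{ji}-(N+1)H-\sum_{i,j}P^+_{ij}P^-_{ij}.
\ee
For a vector $z\in L$ that is a highest weight vector of $\fk$, of weight $\mu'$, we have
\be
 \langle z,Cz\rangle=\sum_i\big[(\mu'_i-i)^2-i^2\big]\,\|z\|^2-\sum_{i,j}\|P^-_{ij}z\|^2 . \label{cas}
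\ee
The first sum vanishes whenever $\mu'$ satisfies Eq.\,(\ref{perm}). Taking $z\in L_0$, we find that $C=0$ on $L$.

If Eq.\,(\ref{zero}) failed, there would be such a vector $z\ne0$ with $H=2R+2$, whose weight satisfies Eq.\,(\ref{perm}). By Eq.\,(\ref{cas}) it would be annihilated by $\fp_-$. It would then generate a submodule on which $H\ge2R+2$, contradicting the irreducibility of $L$.

\medskip
(vi) {\it The lowest ghost number.} Consider the states in $\ker\cL_H$ with coefficients in $L$. By Eqs.\,(\ref{LH}) and (\ref{level}) they satisfy
\be
 \nu_+-\nu_-=H/2\ge R. \label{bound}
\ee
There are none of ghost number below $R$. Hence $\cH^j=0$ for $j<R$, and no nonzero state of this complex at ghost number $R$ is exact. The states at ghost number $R$ contain only the ghosts $c_+$, and they form the space ${\rm Hom}(\Lambda^R\fp_+,L_0)$.

For such a state $\Psi$ and for $X\in\fk$ we have $b_X\Psi=0$, and therefore
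\be
 \cL_X\Psi=b_XQ\Psi. \label{cartan}
\ee
A closed state is thus $\fk$-invariant.

Conversely, let $\Psi$ be $\fk$-invariant. Then $Q\Psi$ is $\fk$-invariant too, and by Eq.\,(\ref{cartan}) it contains no ghosts of $\fk$. Its terms have $\nu_++\nu_-=R+1$, which together with Eq.\,(\ref{bound}) forces $\nu_-=0$. So $Q\Psi$ lies in the space (\ref{zero}), and vanishes.

By Eq.\,(\ref{one}), $H^R(sp(2N);L)$ is one dimensional. This gives $\cH^R=[s^k]$ and completes the proof.

\medskip
The transverse Fock product is positive on $\cH^R$ and invariant under the little group. With the measure $\dd^Dp\,\delta(p^2)\theta(p^0)$, the spaces $\cH^R$ therefore form Wigner's unitary representation for a massless particle with polarizations $[s^k]$. These are the massless representations of integer spin that extend to the conformal group\,\cite{Siegel}. The first cases are:
\begin{center}
\begin{tabular}{c|cccc}
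 & $D=4$ & $D=6$ & $D=8$ & $D=10$\\ \hline
$N=1$ & helicity $\pm1$ & scalar & none & none\\
$N=2$ & helicity $\pm2$ & 2-form & scalar & none\\
$N=3$ & helicity $\pm3$ & diagram $(2,2)$ & 3-form & scalar
\end{tabular}
\end{center}

\section{The wave functions}

Let $\gamma^{ij}$, $i\le j$, be the ghosts of $K_{ij}$, and $\eta^{ij}$ those of $E_{ij}$. For $s=0$ and $s=1$ we have $R=N(N+1)/2$, which is the number of the $\gamma^{ij}$. We will show that in these two cases $\cH^R$ is represented by
\be
 \Psi=f_s\,\prod_i\delta(p\cdot q_i)\,\prod_{i\le j}\gamma^{ij},\qquad
 f_0=1,\qquad f_1=\epsilon(y_1,\dots,y_N), \label{wave}
\ee
where $\epsilon$ is a constant $N$-form on the transverse space.

(i) We have $\Delta_{ij}f_s=0$ and $E_{ij}f_s=(s+n/2)\,\delta_{ij}f_s$. The terms $\gamma^{ij}K_{ij}$ in $Q$ give zero, because $\Psi$ already contains every $\gamma^{ij}$. The only commutators with a component along the $K_{ij}$ are those of the form $[E,K]$, and the trace of ${\rm ad}\,E_{ij}$ on the span of the $K$'s is $(N+1)\delta_{ij}$. Therefore, in any dimension,
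\be
 Q\Psi=\Big(\frac D2+s-N-2\Big)\sum_i\eta^{ii}\;\Psi . \label{QPsi}
\ee
This vanishes exactly when Eq.\,(\ref{main}) holds.

(ii) Let Eq.\,(\ref{main}) hold, and let $f_s\neq0$. Since $P^+_{ij}=\frac12K_{ij}+\dots$, where the dots stand for $E$'s and $\Delta$'s, the product of the $\gamma^{ij}$ contains $2^{-R}\prod c_+^{ij}$. The function $f_s\exp(-\frac12\sum y_i^2)$ lies in $[s^k]\otimes L_0$, and its scalar product with $f_s$ is positive. Thus $\Psi$ has a nonzero component in the part of $\ker\cL_H$ considered in step (vi) of Sec.\,4, and it is not exact.

\medskip
For $N=2$ and $D=8$ the wave packet of the spinless particle is
\be
 \Psi(x,q_1,q_2)=\int\dd^8p\;a(p)\,{\rm e}^{ip\cdot x}\,
 \delta(p^2)\,\delta(p\cdot q_1)\,\delta(p\cdot q_2)\;\gamma^{11}\gamma^{12}\gamma^{22}. \label{eight}
\ee
This explains the number eight found in Ref.\,\cite{Pavsic}. The product (\ref{kernel}) treats $q$ and $\pi$ as simultaneously diagonal, like the coordinates $q_1,q_2$ of two modes. Its last three $\delta$-functions are replaced in Eq.\,(\ref{eight}) by three ghosts, which scale in the same way and have a well defined product. The degree $-4$ in $q$, which was equated there to $-D/2$, is the number $-(N+2)$ in Eq.\,(\ref{QPsi}).

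It remains to consider the BRST quantization of the one-mode system without the constraint $q^2$, that is, with exactly the operators of Eq.\,(\ref{dirac}). Now $E$ is not a sum of commutators, and $Q^2=0$ for every $w$. We will show the following.

\medskip
{\it If the charge $iQ$ of the system (\ref{dirac}) is hermitian, it can have cohomology at nonzero momentum only for $D=4$ and $w=1$. In that case the cohomology is nonzero and describes a scalar.}
\medskip

(i) Step (i) of Sec.\,4 applies unchanged. It leaves the two generators $\Delta$ and $y\cdot\p/\p y+w-1$, of which the first spans an ideal. The Laplacian is surjective on tempered distributions\,\cite{Hormander}, and its kernel consists of the harmonic polynomials. Applying Ref.\,\cite{HS} again, we find that the cohomology consists of the kernel and the cokernel of $y\cdot\p/\p y+w-1$ on harmonic polynomials. Both are isomorphic to the space of those of degree $1-w$.

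(ii) The operators $ip^2$, $iA$, $B$, $i\Delta$ and $E=q\cdot\p+D/2$ are antihermitian, with real structure constants. Let $Q_0$ be their charge (\ref{Q}). With hermitian $c^a$ and $b_a$, reordering the ghosts gives
\be
 Q_0^\dagger=-Q_0-c^af_{ab}{}^b=-Q_0+2\eta ,
\ee
where $\eta$ is the ghost of $E$. Here we used that ${\rm ad}\,E$ has the eigenvalues $1,-1,-2$ on $A,B,\Delta$, and that the adjoint action of each other generator is traceless. Hence $Q=Q_0+(w-D/2)\eta$ is antihermitian if and only if ${\rm Re}\,w=D/2-1$. This is the known correction for a gauge algebra that is not unimodular\,\cite{Duval}.

By (i), the degree $1-w$ must be a nonnegative integer, and by (ii) it equals $2-D/2$. For $D\ge3$ this leaves only $D=4$ and $w=1$. The state is
\be
 \psi(x,q)=\int\dd^4p\;a(p)\,{\rm e}^{ip\cdot x}\,\delta(p^2)\,\delta(p\cdot q).
\ee

\section{Conclusion}

The idea of Ref.\,\cite{Pavsic}, that a string of zero length still restricts the dimension of spacetime, holds in the form $D=2N+4-2s$. The restriction does not come from an anomaly, since $Q^2=0$ in every dimension. It arises because the zero point energy of the transverse oscillators has to be balanced by that of the ghosts. For $D<2N+4$ the balance requires excited oscillators, and the particle acquires a spin that the classical system does not have.

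The one-mode system has no particle states in eight dimensions in any of the three quantizations that we have considered. The symmetrically ordered Dirac conditions admit none in any $D\ge3$. The hermitian BRST charge of the same constraints gives a scalar in four dimensions only. With the constraint $q^2$ included, there is a photon in four dimensions and a scalar in six. The zero length limit therefore does not require extra dimensions. In fact, four is the only dimension $D\ge3$ in which the system (\ref{action}) has particle states for every $N\ge1$.

These results concern a free string in flat spacetime, with finitely many modes and one ghost for each gauge generator. At fixed $D$ the spin grows with $N$, so the truncation cannot be removed while the particle is kept fixed. The zero length string with all of its modes, and the coupling to curved backgrounds, require a separate treatment.

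\begin{thebibliography}{99}

\bibitem{Lindstrom} J. Grundberg, J. Isberg, U. Lindstr\"om and H. Nordstr\"om, Phys. Lett. B 231 (1989) 61.

\bibitem{McKeon} D.G.C. McKeon, Class. Quant. Grav. 9 (1992) 2361.

\bibitem{PavsicRigid} M. Pav\v si\v c, ``Point Particle with Extrinsic Curvature as a Boundary of a Nambu-Goto String: Classical and Quantum Model,'' arXiv:1405.7838.

\bibitem{Pavsic} M. Pav\v si\v c, ``A Non-Trivial Zero Length Limit of the Nambu-Goto String,'' arXiv:1407.7111.

\bibitem{Hallowell} K. Hallowell and A. Waldron, Commun. Math. Phys. 278 (2008) 775.

\bibitem{Barnich} G. Barnich, M. Grigoriev, A. Semikhatov and I. Tipunin, Commun. Math. Phys. 260 (2005) 147.

\bibitem{Bastianelli} F. Bastianelli, O. Corradini and A. Waldron, ``Detours and Paths: BRST Complexes and Worldline Formalism,'' arXiv:0902.0530;\\
R. Bonezzi, ``Yang-Mills theory from the worldline,'' arXiv:2406.19045.

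\bibitem{Siegel} W. Siegel, Int. J. Mod. Phys. A 4 (1989) 2015;\\
E. Angelopoulos and M. Laoues, Rev. Math. Phys. 10 (1998) 271.

\bibitem{Howe} V.D. Gershun and V.I. Tkach, JETP Lett. 29 (1979) 288;\\
P.S. Howe, S. Penati, M. Pernici and P.K. Townsend, Phys. Lett. B 215 (1988) 555.

\bibitem{Bekaert} X. Bekaert and M. Grigoriev, SIGMA 6 (2010) 038 [arXiv:0907.3195].

\bibitem{Marnelius} R. Marnelius and U. M\aa rtensson, Nucl. Phys. B 335 (1990) 395;\\
U. M\aa rtensson, Int. J. Mod. Phys. A 8 (1993) 5305.

\bibitem{Anderson} G.W. Anderson, Duke Math. J. 50 (1983) 1137;\\
R. Weissauer, J. Reine Angew. Math. 343 (1983) 184.

\bibitem{VZ} D.A. Vogan and G.J. Zuckerman, Compositio Math. 53 (1984) 51;\\
J.-S. Li, Duke Math. J. 61 (1990) 913.

\bibitem{FGZ} I.B. Frenkel, H. Garland and G.J. Zuckerman, Proc. Nat. Acad. Sci. USA 83 (1986) 8442.

\bibitem{HS} G. Hochschild and J.-P. Serre, Ann. Math. 57 (1953) 591.

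\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vol.\,I (Academic Press, 1980), Appendix to Sec.\,V.3.

\bibitem{KV} M. Kashiwara and M. Vergne, Invent. Math. 44 (1978) 1;\\
R. Howe, Trans. Amer. Math. Soc. 313 (1989) 539.

\bibitem{BW} A. Borel and N. Wallach, {\it Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, 2nd ed. (AMS, 2000), Ch.\,I, Sec.\,4.

\bibitem{Kostant} B. Kostant, Ann. Math. 74 (1961) 329.

\bibitem{Partha} R. Parthasarathy, Proc. Indian Acad. Sci. (Math. Sci.) 89 (1980) 1.

\bibitem{Hormander} L. H\"ormander, Ark. Mat. 3 (1958) 555.

\bibitem{Duval} C. Duval, J. Elhadad and G.M. Tuynman, Commun. Math. Phys. 126 (1990) 535;\\
D. Giulini and D. Marolf, Class. Quant. Grav. 16 (1999) 2489.

\end{thebibliography}
\end{document}
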